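\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}{Theorem}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathbb E}
\newcommand{\EL}{E_{\rm L}}
\newcommand{\EU}{E_{\rm U}}
\newcommand{\EC}{E_{\rm cut}}
\newcommand{\ED}{E_{\rm DF}}
\newcommand{\Rcs}{\mathcal R_{\text{cut-set}}}

\begin{document}
\title{Exact Strong Converse Exponents for Multicast Networks and a Strong Converse Beyond the Cut-Set Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper bounds the strong converse exponent of every discrete memoryless multimessage multicast network (DM-MMN) from below and from above. The lower bound yields a strong converse region that always lies within the cut-set bound and is sometimes strictly smaller. We determine the exponent at all rates for wireless erasure networks, linear and interference-free deterministic networks, networks of independent discrete memoryless channels (DMCs), and several classes of relay channels, one of which has a loose cut-set bound. For every relay channel we obtain a single-letter formula above a critical rate. We also show that a tight cut-set bound does not imply a tight cut-set exponent, and we determine the exponent near capacity for physically degraded relay channels with positive transition probabilities.
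\end{abstract}

\section{Introduction}
This paper studies networks in which each destination must decode the messages of all the sources \cite[Ch.~18]{EGK}. The cut-set bound limits the total rate across each cut by a conditional mutual information. Fong and Tan \cite{FT16} proved that for every error probability $\epsilon<1$, the achievable rate tuples of a DM-MMN lie in a region $\mathcal R_{\rm out}$, the relaxation of the cut-set bound in which each cut has its own input distribution. They later replaced $\mathcal R_{\rm out}$ by the cut-set bound itself and showed that the probability of correct decoding decays exponentially outside it \cite{FT19}. Kosut and Kliewer \cite{KK} gave a second proof, for general demands.

Two questions remain. The first, left open in \cite{FT19}, is the exact rate of this decay, called the \emph{strong converse exponent}. The second is whether a strong converse valid for all networks can reach inside the cut-set bound.

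\subsection{Main Contribution}
Our main result, Theorem~\ref{main}, bounds the exponent of every DM-MMN from both sides. The lower bound holds at every block length with no prefactor, and it answers the second question affirmatively. We use the theorem to determine the exponent
\begin{enumerate}
\item at all rates, for the five named families of networks in \cite{FT16} (Theorems~\ref{prod} and~\ref{links});
\item above a critical rate, for every relay channel (Theorem~\ref{high});
\item at all rates, for modulo-sum relay channels, semideterministic relay channels, and relay channels with feedback or with orthogonal sender components (Theorems~\ref{mod} and~\ref{pdf});
\item on an interval above capacity, for positive physically degraded relay channels (Theorem~\ref{deg}).
\end{enumerate}
One might expect the cut-set form of the exponent to be exact whenever the cut-set bound is tight. Proposition~\ref{counter} disproves this.

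\subsection{Related Work}
For a DMC, the exponent was determined by Arimoto \cite{Ari} and Dueck and K\"orner \cite{DK}, and its linear high-rate part was studied recently in \cite{JT}. Takeuchi and Watanabe \cite{TW} determined the exponent for source coding with a helper. That problem is closely related to the modulo-sum relay channel, and their formula, like ours, replaces a Markov constraint by a penalty.

Our converse conditions on correct decoding, following \cite{GE,TyW}. Its auxiliary variables extend one used by El Gamal, Gohari and Nair \cite{EGN} in a weak converse for the relay channel. For three nodes, our region gives two of their inequalities in strong converse form; we do not recover their constraints involving a second auxiliary variable. Our code is a variant of noisy network coding \cite{NNC}, and we count confusable messages cut by cut as in \cite{ADT}. The new features are that the joint type is arbitrary and that the destinations agree on a sparse random set of transcripts to decode.

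\subsection{Paper Outline}
Section~\ref{secN} fixes notation and Section~\ref{secM} states the main theorem. Sections~\ref{secP} and~\ref{secC} prepare for its proof in Section~\ref{secProof}. Section~\ref{secA} derives the exact exponents, and Section~\ref{secF} lists what remains open. Two proofs are deferred to the appendices.

\section{Notation}\label{secN}
Alphabets are finite, logarithms are to base 2, and $|t|^+=\max\{t,0\}$. The set of nodes is $\I=\{1,\dots,N\}$. For $T\subseteq\I$ we write $X_T=(X_i:i\in T)$ and $R(T)=\sum_{i\in T}R_i$, and we abbreviate $X_\I,Y_\I,U_\I,W_\I$ to $X,Y,U,W$. A second subscript denotes time, with $Y_i^k=(Y_{i,1},\dots,Y_{i,k})$ and $Y_{i,k}^n=(Y_{i,k},\dots,Y_{i,n})$. Relative entropy is $D(\cdot\|\cdot)$. Expectations and information quantities are computed under the distribution being discussed, usually called $P$.

\section{Problem Formulation and Main Result}\label{secM}
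We use the model of \cite{FT16}. A DM-MMN consists of a memoryless channel $q(y|x)$ and a nonempty set $\mathcal D\subseteq\I$ of destinations. In every rate tuple $R$, the nodes that are not sources have rate zero.

\begin{Definition}
In an $(n,R)$-code, node $i$ has a message $W_i$, uniform on a set of size $M_i=\lceil2^{nR_i}\rceil$ and independent of the other messages. The input $X_{i,k}$ is a function of $(W_i,Y_i^{k-1})$. Each $d\in\mathcal D$ estimates $W$ from $(W_d,Y_d^n)$. The probability that all estimates are correct is $P_c$, and its maximum over codes is $P_c^*(n,R)$.
\end{Definition}

\begin{Definition}
For $\epsilon\in[0,1)$, the \emph{$\epsilon$-capacity region} is $\mathcal C_\epsilon=\{R:\liminf_nP_c^*(n,R)\ge1-\epsilon\}$. The \emph{strong converse exponent} is
\[
E^*(R)=\lim_{n\to\infty}-\tfrac1n\log P_c^*(n,R).
\]
\end{Definition}
The limit exists by Fekete's lemma. Indeed, concatenating two codes and restricting each message set to a random subset of the required size shows that $P_c^*$ is supermultiplicative in $n$.

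A \emph{cut} is a set $T\subseteq\I$, possibly empty, whose complement contains a destination. Let $\A=\{i:|\mathcal X_i|\ge2\}$ be the set of transmitting nodes. For a cut $T$ we always write
\[
S=\I\setminus T,\qquad B=S\cap\A,\qquad I_T=I(X_T;Y_S|X_S).
\]
The cut-set bound $\Rcs$ is the set of $R$ for which some distribution $p_Xq$ satisfies $R(T)\le I_T$ for all cuts.

Below, $P_{X,Y}$ ranges over the compact set of distributions with $q(Y|X)>0$ almost surely, and
\begin{equation}\label{div}
\D=D(P_{Y|X}\|q|P_X)=-H(Y|X)-\E\log q(Y|X).
\end{equation}
Let $U_1,\dots,U_N$ be auxiliary variables on arbitrary finite alphabets, subject to no Markov condition. Put $\alpha_i=H(X_i)+H(U_i|X_i,Y_i)$. For $d\in\mathcal D\setminus T$ define the \emph{cut functionals}
\begin{align}
J_{T,d}&=H(Y_d|X_S,U_S)+I(U_S;Y_B|X_S)+H(Y|X,U,Y_d)-H(Y|X),\label{J}\\
K_{T,d}&=H(X_S,U_S,Y_d)-\alpha(S)+H(Y|X,U,Y_d)-H(Y|X),\label{K}
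\end{align}
and the exponents
\begin{align*}
\EC(R)&=\min_{P_{X,Y}}\Big\{\D+\max_{T\text{ a cut}}[R(T)-I_T]\Big\},\\
\EL(R)&=\inf_{P_{X,Y}}\Big\{\D+\max_{d\in\mathcal D}\ \inf_{P_{U|X,Y}}\ \max_{T\not\ni d}[R(T)-J_{T,d}]\Big\},\\
\EU(R)&=\inf_{P_{X,Y,U}}\Big\{\D+\max_{d\in\mathcal D}\ \max_{T\not\ni d}[R(T)-K_{T,d}]\Big\}.
\end{align*}

\begin{Theorem}\label{main}
For every DM-MMN, every rate tuple $R$ and every $n$,
\begin{equation}\label{finite}
P_c^*(n,R)\le2^{-n\EL(R)}.
\end{equation}
Moreover,
\begin{equation}\label{chain}
\EC(R)\le\EL(R)\le E^*(R)\le\EU(R).
\end{equation}
With $\mathcal R_{\rm L}=\{R:\EL(R)=0\}$, it follows that for every $\epsilon\in[0,1)$,
\begin{equation}\label{regions}
\mathcal C_\epsilon\subseteq\mathcal R_{\rm L}\subseteq\Rcs .
\end{equation}
\end{Theorem}

Two remarks place the theorem in context. First, $\Rcs\subseteq\mathcal R_{\rm out}$, so \eqref{regions} contains the main theorem of \cite{FT16} and the multicast cut-set results of \cite{FT19,KK}. Theorem~\ref{mod} shows that the second inclusion in \eqref{regions} can be strict. Second, for a DMC the two ends of \eqref{chain} both equal the Dueck--K\"orner exponent
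\begin{equation}\label{dk}
\min_P\big\{\D+|R-I(X;Y)|^+\big\},
\end{equation}
as one sees by taking $U$ constant.

\section{Properties of the Cut Functionals}\label{secP}
\begin{Proposition}\label{prop}
For every distribution $P_{X,Y,U}$,
\begin{align}
J_{T,d}={}&I(X_T;Y_B,Y_d|X_S)-I(U_S;Y_d|X_S,Y_B)\notag\\
&-I(X_T,U_T;Y_B|X_S,U_S,Y_d)-I(U;Y|X,Y_B,Y_d).\label{Jid}
\end{align}
In particular $J_{T,d}\le I_T$. If $P=(\prod_iP_{X_i})P_{Y|X}\prod_iP_{U_i|X_i,Y_i}$ and $U_i$ is constant for $i\notin\A$, then both functionals equal the noisy network coding rate:
\begin{equation}\label{nnc}
J_{T,d}=K_{T,d}=I(X_T;U_S,Y_d|X_S)-I(U_T;Y_T|X,U_S,Y_d).
\end{equation}
\end{Proposition}
\begin{IEEEproof}
By the chain rule, the first two terms of \eqref{J} add up to
\[
H(Y_B,Y_d|X_S)-I(U_S;Y_d|X_S,Y_B)-H(Y_B|X_S,U_S,Y_d),
\]
and the last two add up to
\[
H(Y_B|X,U,Y_d)-H(Y_B,Y_d|X)-I(U;Y|X,Y_B,Y_d).
\]
This proves \eqref{Jid}. Under the product form, $\alpha(S)=H(X_S)+H(U_S|X_S,Y_B)$, so $J_{T,d}=K_{T,d}$. The last two terms of \eqref{K} equal $H(U|X,Y)-H(U,Y_d|X)$. Hence $K_{T,d}=H(U_S,Y_d|X_S)+H(U_T|X,Y)-H(U,Y_d|X)$, which is \eqref{nnc}.
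\end{IEEEproof}

The region $\mathcal R_{\rm L}$ can be described with the true channel alone. A tuple $R$ belongs to it if and only if for every $\delta>0$ there are a $p_X$ and, for each $d$, a kernel $P_{U|X,Y}$ such that $R(T)\le J_{T,d}+\delta$ for all $T\not\ni d$ under $p_XqP_{U|X,Y}$. To see this, note that both summands in $\EL$ are nonnegative, because $J_{\emptyset,d}\le0$. If $\D$ is small, then $P_{X,Y}$ is close to $P_Xq$ by Pinsker's inequality. Also, $J_{T,d}$ is a signed sum of conditional entropies of outputs, so its modulus of continuity does not depend on the alphabet of $U$.

\section{Conditioned Distribution}\label{secC}
Fix an $(n,R)$-code with $P_c>0$. The inputs and the event of correct decoding are determined by $(W,Y^n)$. In this section and in Section~\ref{secConv}, $(W,Y^n)$ has its distribution \emph{conditioned on correct decoding}. Let $Q$ be independent of it and uniform on $\{1,\dots,n\}$, and let $P_{X,Y}$ be the distribution of $(X,Y)=(X_{\I,Q},Y_{\I,Q})$. This distribution depends on neither a cut nor a destination.

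\begin{Lemma}\label{cond}
For every $d\in\mathcal D$ and $T\not\ni d$,
\[
-\log P_c\ge n[R(T)+\D+H(Y|X)]-H(Y_d^n|W_S)-H(Y^n|W,Y_d^n).
\]
\end{Lemma}
\begin{IEEEproof}
A correctly decoded pair $(w,y^n)$ has conditional probability $\prod_kq(y_{\I,k}|x_{\I,k})/(P_c\prod_iM_i)$. Taking expected logarithms and using \eqref{div} gives
\[
-\log P_c=\sum_i\log M_i+n[\D+H(Y|X)]-H(W,Y^n).
\]
Under the conditioning, $W$ is a function of $(W_d,Y_d^n)$. Since $d\in S$,
\[
H(W,Y^n)=H(W_S)+H(Y_d^n|W_S)+H(Y^n|W,Y_d^n).
\]
It remains to use $H(W_S)\le\sum_{i\in S}\log M_i$ and $\log M_i\ge nR_i$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{main}}\label{secProof}
\subsection{Single-Letterizing the Converse}\label{secConv}
Fix $d\in\mathcal D$. Let
\[
U_{i,k}=\begin{cases}(W_i,Y_i^{k-1},Y_{d,k+1}^n)&\text{if }i\in\A,\\ (W_i,Y_{d,k+1}^n)&\text{otherwise,}\end{cases}
\qquad U_i=(Q,U_{i,Q}).
\]
Then $X_{i,k}$ is a function of $U_{i,k}$. For every $T\not\ni d$, the tuple $U_{S,k}$ is equivalent to $(W_S,Y_B^{k-1},Y_{d,k+1}^n)$. The numbers $h_k=H(Y_B^k,Y_{d,k+1}^n|W_S)$ therefore satisfy
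\[
h_{k-1}-h_k=H(Y_{d,k}|U_{S,k})-H(Y_{B,k}|U_{S,k}).
\]
Since $X_{S,k}$ is a function of $(W_S,Y_B^{k-1})$, we also have $h_n=H(Y_B^n|W_S)\le nH(Y_B|X_S)$. Summing over $k$ yields
\begin{equation}\label{s1}
H(Y_d^n|W_S)=h_0\le n\big[H(Y_d|X_S,U_S)+I(U_S;Y_B|X_S)\big].
\end{equation}
Next, $(U_{\I,k},Y_{d,k})$ is a function of $(W,Y^{k-1},Y_d^n)$, so
\begin{equation}\label{s2}
H(Y^n|W,Y_d^n)=\sum_kH(Y_{\I,k}|W,Y^{k-1},Y_d^n)\le nH(Y|X,U,Y_d).
\end{equation}
By Lemma~\ref{cond}, \eqref{s1} and \eqref{s2}, we have $-\frac1n\log P_c\ge\D+R(T)-J_{T,d}$. As $U$ does not depend on $T$ and $P_{X,Y}$ does not depend on $(T,d)$, this proves \eqref{finite}. It follows that $\EL\le E^*$ and $\mathcal C_\epsilon\subseteq\mathcal R_{\rm L}$.

Proposition~\ref{prop} gives $0\le\EC\le\EL$. If $\EC(R)=0$, a minimizer has $\D=0$ and $R(T)\le I_T$ for all cuts. This proves \eqref{regions}. It remains to show that $E^*\le\EU$.

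\subsection{Constructing the Code}
By continuity it suffices to treat a distribution $P_{X,Y,U}$ with rational probabilities. We use $L$ blocks of length $m$. Here $L$ is fixed, and $m\to\infty$ through values for which $P$ is a type. Put
\begin{align*}
\gamma&=\max_{d\in\mathcal D}\ \max_{T\not\ni d}\big[R(T)+H(X_T,U_T|X_S,U_S,Y_d)-\alpha(T)\big],\\
\beta&=N\big(R(\I)+\log|\mathcal X||\mathcal U|\big),\qquad\kappa=2^{-m(L\gamma+\beta+1)}.
\end{align*}
The empty cut shows that $\gamma\ge0$.

Call a tuple of length-$m$ sequences \emph{typical} if its joint type is exactly the corresponding marginal of $P$. Let $N_i$ be the number of typical $x_i$. Let $G_i$ be the number of $u_i$ that complete a given typical $(x_i,y_i)$ to a typical triple. Then $N_iG_i=2^{m\alpha_i+o(m)}$.

A \emph{history} of node $i$ before block $b$ is a tuple $h=(w_i,u_i(1),\dots,u_i(b-1))$ with each $u_i(\cdot)\in\mathcal U_i^m$. Make the following choices independently.
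\begin{enumerate}
\item For each $i$ and $h$, draw a codeword $c_i(h)$ uniformly from the typical $x_i$.
\item For each $i$, $h$ and $u_i$, \emph{mark} the pair $(h,u_i)$ with probability $1/G_i$.
\item \emph{Select} each tuple $(w,u(1),\dots,u(L))$ with probability $\kappa$.
\end{enumerate}
With history $h$, node $i$ sends $x_i=c_i(h)$ and receives $y_i$. If exactly one $u_i$ is marked at $h$ and makes $(x_i,y_i,u_i)$ typical, the node appends it to $h$. Otherwise it appends a fixed sequence.

A \emph{transcript} is a tuple $t=(w,(x(b),y(b),u(b))_{b=1}^L)$ in which every block is typical. It determines histories $h_i(b)$. It is \emph{live} if $(w,u(1),\dots,u(L))$ is selected and, for all $i$ and $b$, $x_i(b)=c_i(h_i(b))$ and $(h_i(b),u_i(b))$ is marked. Being live depends only on the \emph{skeleton} $(w,x,u)$. A live transcript is \emph{clean} if, for all $i$ and $b$, no other sequence that is typical with $(x_i(b),y_i(b))$ is marked at $h_i(b)$. Since $(1-1/G)^{G-1}\ge1/e$,
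\begin{equation}\label{clean}
\Pr\{t\text{ is clean}\}\ge\kappa\prod_i(eN_iG_i)^{-L}.
\end{equation}

Destination $d$ looks for a live transcript that agrees with its own $(w_d,x_d,u_d,y_d)$ in all blocks, and outputs the message tuple of the first one found.

\subsection{Counting Confusable Transcripts}
Fix $t$ and condition on its being clean. A \emph{rival at $d$} is the skeleton $(w',x',u')$ of a live transcript that has $w'\ne w$ and agrees with $t$ in $(w_d,x_d,u_d,y_d)$. Put $\tau_i=0$ if $w_i'\ne w_i$. Otherwise let $\tau_i$ be the first block in which $u_i'\ne u_i$, or $L+1$ if there is none. Thus $\tau_d=L+1$. The two histories of node $i$ coincide before block $b$ exactly when $b\le\tau_i$, and in that case $x_i'(b)=x_i(b)$.

We bound the expected number of rivals with given $d$ and $(\tau_i)$. Let $T_b=\{i:\tau_i<b\}$, so that $T_1\subseteq T_b\not\ni d$. There are at most $2^N2^{mLR(T_1)}$ choices of $w'$. We charge each block with a factor $2^{mR(T_1)}\le2^{mR(T_b)}$.

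Suppose that $b\notin\{\tau_1,\dots,\tau_N\}$, and write $T=T_b$. In block $b$ the rival agrees with $t$ in $(x_S,u_S,y_d)$. Hence $(x_T',u_T')$ has at most $2^{mH(X_T,U_T|X_S,U_S,Y_d)}$ possible values. For $i\in T$, the rival's history does not occur in $t$. The required codeword and mark therefore occur with conditional probability $1/(N_iG_i)$, independently over $i$ and $b$. So this block contributes a factor of at most $2^{m\gamma+o(m)}$.

There are at most $N$ other blocks. In each we count all $(|\mathcal X||\mathcal U|)^m$ possibilities and bound their probabilities by one. Together these blocks contribute at most $2^{m\beta}$.

Finally, the rival is selected with probability $\kappa$, independently of everything above, because $w'\ne w$. There are at most $N(L+2)^N$ choices of $d$ and $(\tau_i)$. Thus, for large $m$,
\begin{equation}\label{rival}
\Pr\{t\text{ has a rival}\mid t\text{ is clean}\}\le\kappa\,2^{m(L\gamma+\beta)+o(m)}\le\tfrac12 .
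\end{equation}

\subsection{Lower Bounding the Probability of Correct Decoding}
If $t$ is clean, then its messages and outputs make the encoders produce its $x$ and $u$. Hence distinct clean transcripts describe disjoint events, each of probability $2^{mL\E\log q(Y|X)}/\prod_iM_i$. If $t$ also has no rival, all destinations decode correctly on its event. There are $2^{mLH(X,Y,U)+o(m)}\prod_iM_i$ transcripts. By \eqref{clean} and \eqref{rival}, some realization of the code satisfies
\[
P_c\ge\kappa\,2^{mL[H(X,Y,U)+\E\log q(Y|X)-\alpha(\I)]-o(m)}.
\]
Letting $m\to\infty$ and then $L\to\infty$, we get
\[
E^*(R)\le\D+H(Y|X)-H(X,Y,U)+\alpha(\I)+\gamma.
\]
For each pair $(T,d)$ in the definition of $\gamma$, substitute
\[
H(X,Y,U)=H(X_S,U_S,Y_d)+H(X_T,U_T|X_S,U_S,Y_d)+H(Y|X,U,Y_d).
\]
The bound becomes $\D+\max_{d,T}[R(T)-K_{T,d}]$. This proves Theorem~\ref{main}.

\section{Classes of Networks with Exact Exponent}\label{secA}
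We will often use the form $\EC(R)=\min_P\max_T[R(T)-F_T]$, where
\begin{equation}\label{F}
F_T=I_T-\D=H(Y_S|X_S)+H(Y_T|X,Y_S)+\E\log q(Y|X).
\end{equation}

\subsection{Deterministic Networks and Wireless Erasure Networks}
A \emph{deterministic network with no interference} \cite{RK} has outputs $Y_j=(f_{ij}(X_i))_{i\in\I}$. In a \emph{linear deterministic network} \cite{ADT}, $Y$ is a linear function of $X$ over a finite field. In a \emph{wireless erasure network} \cite{Dana}, each link $(i,j)$ delivers either $X_i$ or an erasure to node $j$. The erasure pattern $Z\sim q_Z$ is independent of the inputs and is part of every destination's output.

\begin{Theorem}\label{prod}
For these three classes, $E^*(R)=\EC(R)$ for all $R$.
\end{Theorem}
\begin{IEEEproof}
In each class, $H(Y_T|X,Y_S)=0$ for every $P$ and every cut. If the inputs are independent, then the choice $U_i=Y_i$ gives $K_{T,d}=I_T$. By Theorem~\ref{main}, it suffices to replace any $P$ by a distribution with independent inputs without decreasing any $F_T$.

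With no interference, $F_T\le\sum_{i\in T}H((f_{ij}(X_i))_{j\in S})$, with equality for the product of the input marginals. In a linear network, $F_T$ is at most the logarithm of the size of the image of the map from $x_T$ to $y_S$, with equality for uniform inputs. In an erasure network, let $c_T(z)$ be the sum of $\log|\mathcal X_i|$ over the nodes $i\in T$ that have an unerased link into $S$ under the pattern $z$. Then
\[
F_T=H(Z|X_S)+H(Y_S|X_S,Z)+\E\log q_Z(Z)\le\E c_T(Z)-D(P_Z\|q_Z).
\]
Equality holds if we keep $P_Z$ and make $X$ uniform and independent of $Z$.
\end{IEEEproof}

\subsection{Networks of Independent DMCs}
Suppose that each link $e=(i,j)$ is a separate DMC, with input $X_e$ chosen by node $i$ and output $Y_e$ seen by node $j$. Let $E_e$ be its exponent \eqref{dk}. For link rates $r_e\ge0$, let $r(T,S)$ be the total rate of the links from $T$ to $S$.

\begin{Theorem}\label{links}
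For all $R$,
\begin{equation}\label{flow}
E^*(R)=\EC(R)=\inf_{r\ge0}\Big\{\sum_eE_e(r_e)+\max_{T\text{ a cut}}[R(T)-r(T,S)]\Big\}.
\end{equation}
If there is a single destination, the same holds when its output is fed back to every node.
\end{Theorem}
\begin{IEEEproof}
Given $P$, let $r_e=I(X_e;Y_e)$, and let $\D_e\ge E_e(r_e)$ be the divergence \eqref{div} of link $e$. Bound the entropies in \eqref{F} by $H(Y_e)$ for each link from $T$ to $S$ and by $H(Y_e|X_e)$ for every other link. This gives $F_T\le r(T,S)-\sum_e\D_e$, so $\EC(R)$ is at least the infimum in \eqref{flow}.

Conversely, fix $r$ and $m$. On link $e$ take an optimal code of length $m$ with $M_e=\lceil2^{mr_e}\rceil$ messages and success probability $p_e$. Use these codes to emulate $L$ uses of the noiseless network with link alphabets $\mathbb Z_{M_e}$. In each use, the sender on each link adds a fresh uniform dither and the receiver subtracts it. Whatever the messages, all link transmissions are then correct with probability $\prod_ep_e^L$. The dithers can afterwards be fixed at their best values. By Theorem~\ref{prod}, the noiseless network has exponent at most $m\max_T[R(T)-r(T,S)]$ at the rate tuple $mR$. Letting $L\to\infty$ gives
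\[
E^*(R)\le-\frac1m\sum_e\log p_e+\max_T[R(T)-r(T,S)].
\]
Now let $m\to\infty$. Feedback from a single destination leaves every $F_T$ unchanged, because the destination lies in $S$, and the code may ignore it.
\end{IEEEproof}

For a line network, \eqref{flow} reads $E^*(R)=\min_{0\le r\le R}\{R-r+\sum_eE_e(r)\}$. Thus the costs of different cuts add, which a bound that treats one cut at a time cannot detect.

\subsection{The General Relay Channel}
A relay channel $q(y_2,y_3|x_1,x_2)$ has source 1, relay 2 and destination 3, and $R$ is now a scalar. By duplicating a symbol we may assume $|\mathcal X_2|\ge2$. For a single auxiliary variable $U$, put $\Gamma=H(Y_2|X,U,Y_3)$ and
\begin{align*}
J_1&=H(Y_3|X_2,U)+I(U;Y_2|X_2)+\Gamma-H(Y|X),&J_0&=-I(U;Y_3|X,Y_2),\\
J_{12}&=H(Y_3)+\Gamma-H(Y|X),&J_2&=J_{12}-I(X_1;Y_3).
\end{align*}
Let $\Delta=I(X_1;X_2)+I(X_1;U|X_2,Y_2)$. The chain rule gives $J_1=I(X_1;U,Y_3|X_2)-I(U;X_1,Y_3|X_2,Y_2)$, and hence
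\begin{equation}\label{gap}
\Delta-J_0=I(X_1;X_2,U,Y_3)-J_1 .
\end{equation}
The next lemma shows that the two bounds differ in only one of four terms.

\begin{Lemma}\label{relay}
For every relay channel,
\begin{align*}
\EL(R)&=\min_{P_{X,Y,U}}\big\{\D+\max\{R-J_1,\ R-J_{12},\ -J_2,\ -J_0\}\big\},\\
\EU(R)&\le\inf_{P_{X,Y,U}}\big\{\D+\max\{R-J_1,\ R-J_{12},\ -J_2,\ \Delta-J_0\}\big\}.
\end{align*}
In the first line one may take $|\mathcal U|\le|\mathcal X||\mathcal Y|+2$.
\end{Lemma}
\begin{IEEEproof}
Given $(U_1,U_2,U_3)$, put $U=(U_2,U_3)$. Dropping conditioning variables in \eqref{J} bounds $J_{T,3}$ by $J_1,J_{12},J_2$ for $T=\{1\},\{1,2\},\{2\}$ respectively, and \eqref{Jid} gives $J_{\emptyset,3}\le J_0$. All four bounds are equalities when $U_1$ and $U_3$ are constant. With that choice, \eqref{K} equals $J_1,J_{12},J_2$ for the three nonempty cuts and $J_1-I(X_1;X_2,U,Y_3)$ for the empty cut. Now apply \eqref{gap}.

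The cardinality bound follows from the support lemma \cite[App.~C]{EGK}. One preserves $P_{X,Y}$, $\Gamma$, $H(Y_3|X,U,Y_2)$ and $H(Y_3|X_2,U)-H(Y_2|X_2,U)$.
\end{IEEEproof}

With the same cardinality bound, define
\begin{align*}
C_\infty&=\max_{P_{X,Y,U}}\big\{\min\{J_1,J_{12}\}-\D\big\}\\
&=\max_{P_{X,Y,U}}\Big\{\E\log q(Y|X)+\Gamma+\min\big\{H(Y_3),\,H(Y_3|X_2,U)+I(U;Y_2|X_2)\big\}\Big\}.
\end{align*}
Let $R_{\rm cr}\le\log|\mathcal X_1|$ be the least value of $I(X_1;X_2,U,Y_3)$ among the maximizers.

\begin{Theorem}\label{high}
For every relay channel, $E^*(R)\ge R-C_\infty$ for all $R$, with equality for $R\ge R_{\rm cr}$.
\end{Theorem}
\begin{IEEEproof}
The inequality follows from the first line of Lemma~\ref{relay}. Evaluate the second line at a maximizer attaining $R_{\rm cr}$. If $R\ge R_{\rm cr}$, then $-J_2\le R-J_{12}$, and $\Delta-J_0\le R-J_1$ by \eqref{gap}. Hence $\EU(R)\le R-C_\infty$.
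\end{IEEEproof}

\subsection{Modulo-Sum Relay Channels}
Here $\mathcal X_1$ is a finite abelian group and $Y_3=(X_1+Z,Y')$. The pair $(Y_2,Z)$ is independent of the inputs, and $Y'$ is the output of an independent DMC with input $X_2$. Aleksic, Razaghi and Yu \cite{ARY} showed that the capacity $C$ of such a channel can be strictly below the cut-set bound.

\begin{Theorem}\label{mod}
For a modulo-sum relay channel, $E^*(R)=\EL(R)$ for all $R$, and $\EL(R)>0$ for all $R>C$. In particular, $\mathcal R_{\rm L}\ne\Rcs$ for some DM-MMNs.
\end{Theorem}
\begin{IEEEproof}
Take a minimizer $P$ in Lemma~\ref{relay}. Define $Z$ as the first component of $Y_3$ minus $X_1$, and put $U'=(U,X_1,X_2,Y')$. Then $\Gamma=H(Y_2|U',Z)$ and
\begin{align*}
H(Y_3)&\le\log|\mathcal X_1|+H(Y'),\\
H(Y_3|X_1)&\le H(Z)+H(Y'),\\
H(Y_3|X_2,U)+I(U;Y_2|X_2)&\le\log|\mathcal X_1|+H(Y'|X_2)+I(U';Y_2),\\
J_0+H(Y|X)=H(Y_2|X)+H(Y_3|X,U,Y_2)&\le H(Y_2)+H(Y'|X_2)+H(Z|U',Y_2).
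\end{align*}
Form a new distribution, with auxiliary variable $U'$, from three independent parts: a uniform $X_1$, a copy of $(X_2,Y')$ and a copy of $(U',Y_2,Z)$. This preserves $\E\log q(Y|X)$, $\Gamma$ and the four right-hand sides, and it turns the four inequalities into equalities. The new distribution is therefore also a minimizer. It has $\Delta=0$, so $\EU(R)\le\EL(R)$.

If $\EL(R)=0$, this minimizer has $\D=J_0=0$ and $R\le\min\{J_1,J_{12}\}$. It then has the form $p_{X_1}p_{X_2}\,q\,P_{U'|Y_2}$. By \eqref{nnc}, $\min\{J_1,J_{12}\}$ is a compress-forward rate, which is at most $C$ by \cite[Thm.~16.4]{EGK}.
\end{IEEEproof}

\subsection{Relay Channels with Tight Cut-Set Bound}
The code of Section~\ref{secProof} pays for correlation between the inputs. A decoding relay avoids this cost. The following lemma, proved in Appendix~\ref{appA}, uses the change of channel of \cite{Omura,DK}.

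\begin{Lemma}\label{df}
For every relay channel and every distribution $P_{X,Y}P_{U_0|X}$,
\[
E^*(R)\le\D+\big|R-\min\{I(X;Y_3),\ I(U_0;Y_2|X_2)+I(X_1;Y_3|X_2,U_0)\}\big|^+ .
\]
\end{Lemma}

\begin{Theorem}\label{pdf}
We have $E^*(R)=\EC(R)$ for all $R$ in each of the following cases:
\begin{enumerate}
\item[(i)] (semideterministic) $Y_2$ is a function of $X$;
\item[(ii)] (feedback to the relay) $Y_3$ is a function of $Y_2$;
\item[(iii)] (orthogonal sender components) $X_1=(X',X'')$ and $q(y|x)=q(y_3|x',x_2)q(y_2|x'',x_2)$.
\end{enumerate}
\end{Theorem}
\begin{IEEEproof}
Here $\EC(R)=\min_P\{\D+|R-\min\{I_{\{1\}},I_{\{1,2\}}\}|^+\}$. Apply Lemma~\ref{df} to a minimizer, with $U_0=Y_2$ in case (i) and $U_0=X_1$ in case (ii). In case (iii), replacing $P$ by $P_{X_2}P_{X',Y_3|X_2}P_{X'',Y_2|X_2}$ does not decrease $F_\emptyset$, $F_{\{1\}}$ or $F_{\{1,2\}}$, by \eqref{F}. Make this replacement and take $U_0=X''$. In each case the second term of the minimum in Lemma~\ref{df} equals $I_{\{1\}}$.
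\end{IEEEproof}

A relay channel is \emph{physically degraded} if $q(y|x)=q(y_2|x)q(y_3|x_2,y_2)$. Its capacity is $C=\max_{p_X}\min\{I(X_1;Y_2|X_2),I(X;Y_3)\}$, and this equals the cut-set bound \cite{CEG}. Nevertheless, the cut-set exponent can fail to be exact.

\begin{Proposition}\label{counter}
There is a physically degraded relay channel with $E^*(R)>\EC(R)$ for all $R\ge3$.
\end{Proposition}
\begin{IEEEproof}
Let $X_1\in\mathbb Z_8$, $X_2\in\{0,1\}$, $Y_2=X_1+\xi$, $Z=Y_2+\zeta$ and $Y_3=(Z,X_2)$. The noises $\xi$ and $\zeta$ are independent and uniform on $\{0,1\}$ and $\{0,1,2,3\}$ respectively. Thus $\E\log q(Y|X)=-3$ for every $P$.

Choose $P$ so that $Z$, $X_2$, $Z-X_1\in\{1,3\}$ and $\xi$ are independent and uniform. Then $\D=1$ and $I_{\{1\}}=I_{\{1,2\}}=3$, so $\EC(R)\le R-2$ for $R\ge3$. By Theorem~\ref{high}, it suffices to prove that $C_\infty<2$.

Suppose that some $P$ has $\min\{J_1,J_{12}\}-\D\ge2$. Since $H(Y_3)\le4$ and $\Gamma\le1$, we must have $\Gamma=1$. By \eqref{Jid},
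\[
J_1-\D=H(Y_2,Z|X_2)-3-I(U;Z|X_2,Y_2)-I(X_1;Y_2|X_2,U,Z).
\]
The pair $(Y_2,Z)$ has 32 possible values. Hence it is uniform on them given $X_2$, and both mutual informations vanish. From $\Gamma=1$ and $I(X_1;Y_2|X_2,U,Z)=0$, we see that $Y_2$ is uniform on two adjacent residues given any $(x_2,u,z)$ of positive probability.

Fix $(x_2,u)$ of positive probability, and let $\Sigma$ be the conditional support of $Y_2$. Because $I(U;Z|X_2,Y_2)=0$, the support given also $Z=z$ is $\Sigma\cap\{z-3,\dots,z\}$. So every window of four consecutive residues meets $\Sigma$ in no point or in two adjacent points. Shifting a window by one changes the count by at most one, so the count is always two. Hence $\Sigma$ has period four, and $\Sigma=\{j,j+1,j+4,j+5\}$ for some $j$. But the window $\{j+1,\dots,j+4\}$ meets this set in two nonadjacent points, a contradiction.
\end{IEEEproof}

Theorem~\ref{high} gives the exponent of a degraded channel at high rates. Near capacity the relevant quantity is the decode-forward exponent
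\[
\ED(R)=\min_{P_{X,Y}}\big\{\D+|R-\min\{I(X_1;Y_2|X_2),I(X;Y_3)\}|^+\big\}.
\]

\begin{Theorem}\label{deg}
For every physically degraded relay channel with $C>0$ and all $q(y|x)>0$, there is a $\delta>0$ such that $E^*(R)=\EL(R)=\ED(R)$ for all $R\le C+\delta$.
\end{Theorem}
The proof is in Appendix~\ref{appB}.

\section{Conclusion and Future Work}\label{secF}
We proved a strong converse for all DM-MMNs that improves on the cut-set bound, and we determined the strong converse exponent for several classes of networks. We have not determined it for every network, and three problems remain. First, the term $\Delta$ in Lemma~\ref{relay} leaves the exponent of the general relay channel open below $R_{\rm cr}$. For positive degraded channels with $C>0$, only the range between $C+\delta$ and $R_{\rm cr}$ is open. Second, our relay results concern a single relay, and they do not cover degraded networks with several relays. Third, we have no cardinality bound for the auxiliary variables of a general network, although every exact formula above is a finite-dimensional optimization.

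\appendices
\section{Proof of Lemma~\ref{df}}\label{appA}
Let $V=P_{Y|X}$, with $V=q$ at inputs of probability zero, and let $R_0$ be the minimum in the lemma. By the partial decode-forward theorem \cite{CEG}, \cite[Thm.~16.3]{EGK}, every $R'<R_0$ is achievable on the relay channel $V$ with block Markov random codes drawn from $P_{U_0,X}$. In that ensemble, the codewords indexed by the true messages are i.i.d.\ according to $P_{U_0,X}$ in each block. They are the ones transmitted unless the relay errs. We can therefore choose codes for $V$ with error probability $\epsilon_n\to0$ whose input type converges to $P_X$ in probability.

Run these codes on $q$. By the chain rule, the relative entropy between the distributions of $(W,Y^n)$ under $V$ and under $q$ is
\[
\sum_k\E_VD\big(V(\cdot|X_{\I,k})\|q(\cdot|X_{\I,k})\big)=n(\D+o(1)).
\]
By data processing, it is at least $(1-\epsilon_n)\log(1/P_c)-1$. Hence $E^*(R')\le\D$, which also holds trivially for $R'=0$. Adding messages that are never decoded gives $E^*(R)\le E^*(R')+R-R'$ for $R\ge R'$. Let $R'$ increase to $\min\{R,R_0\}$.

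\section{Proof of Theorem~\ref{deg}}\label{appB}
Lemma~\ref{df} with $U_0=X_1$ gives $E^*\le\ED$, and $\ED(R)=0$ for $R\le C$. We prove that $\EL\ge\ED$ just above $C$.

\subsection{Reducing to Small Multipliers}
For $a,b\ge0$ with $a+b\le1$, let $\Phi(a,b)$ be the maximum over $P$ of $aI(X_1;Y_2|X_2)+bI(X;Y_3)-\D$. This objective is concave in $P$, since it equals
\[
a[H(Y_2|X_2)+H(Y_3|X,Y_2)]+b[H(Y_3)+H(Y_2|X,Y_3)]+(1-a-b)H(Y|X)+\E\log q(Y|X).
\]
By the minimax theorem,
\begin{equation}\label{dual}
\ED(R)=\max_{a,b}\,[(a+b)R-\Phi(a,b)].
\end{equation}

Let $p=p_Xq$ attain $C$. For small $t>0$, positivity of $q$ implies that
\[
q(y|x)+t\,\frac{q(y_2|x)-p(y_2|x_2)}{|\mathcal Y_3|}+t\,\frac{q(y_3|x)-p(y_3)}{|\mathcal Y_2|}
\]
is a channel on the support of $p_X$, with $\D=O(t^2)$. Its two marginal channels are affine in $t$ and remain channels down to $t=-1$, where $I(X_1;Y_2|X_2)=I(X;Y_3)=0$. By convexity in the channel, both informations are at least $(1+t)C$ for $t>0$. Hence $\ED(C+\delta)=O(\delta^2)$.

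If $(a,b)$ attains \eqref{dual} at $R=C+\delta$, then $(a+b)\delta\le\ED(C+2\delta)$, so $a+b=O(\delta)$. By Lemma~\ref{relay}, it now suffices to prove that whenever $a+b$ is small enough,
\begin{equation}\label{goal}
aJ_1+bJ_{12}+(1-a-b)J_0-\D\le\Phi(a,b)\quad\text{for all }P_{X,Y,U}.
\end{equation}

\subsection{Constructing a Test Channel}
Put $\sigma=\frac12\min q(y|x)$ and $\lambda=\log(1/\sigma)$. Let $r(y_2|x_2)$ and $s(y_3)$ range over distributions with all entries at least $\sigma$. The function
\[
g(P,r,s)=aD(P_{Y_2|X}\|r|P_X)+bD(P_{Y_3|X}\|s|P_X)-\D
\]
is concave in $P$, by the same expansion as above, and convex in $(r,s)$. Fix a saddle point $(P^*,r,s)$. For each $x$, let $V(\cdot|x)$ be the unique maximizer of the strictly concave function
\[
v\mapsto aD(v_{Y_2}\|r(\cdot|x_2))+bD(v_{Y_3}\|s)-D(v\|q(\cdot|x)),
\]
and let $g_x\ge0$ be the maximum. Then $D(V(\cdot|x)\|q(\cdot|x))\le(a+b)\lambda$. So $V\to q$ as $a+b\to0$, and we may assume that all entries of $V$ are at least $\sigma$.

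The saddle value is $\max_xg_x$, and $P^*_{Y|X}=V$ on the support of $P_X^*$. Hence $(P^*_{Y_2|X_2},P^*_{Y_3})$ is a feasible choice of $(r,s)$, where undefined conditionals are taken to be uniform. This shows that $\max_xg_x\le\Phi(a,b)$. Stationarity at the interior point $V(\cdot|x)$ gives, for all $x$ and $y$,
\begin{equation}\label{kkt}
a\log\frac{V(y_2|x)}{r(y_2|x_2)}+b\log\frac{V(y_3|x)}{s(y_3)}-\log\frac{V(y|x)}{q(y|x)}=g_x\le\Phi(a,b).
\end{equation}
Thus, as a function of $y_3$, $V(y_3|x,y_2)$ is proportional to $q(y_3|x_2,y_2)(V(y_3|x)/s(y_3))^b$. It follows that
\begin{equation}\label{near}
\Big|\log\frac{V(y_3|x,y_2)}{q(y_3|x_2,y_2)}\Big|\le2b\lambda .
\end{equation}

\subsection{Proving a Stability Inequality}
Fix $x_2$ and suppress it from the notation. For any distribution $\mu$ of $(X_1,Y_2,Y_3)$, put
\[
D_2=\E\log\frac{\mu(Y_2|X_1,Y_3)}{V(Y_2|X_1,Y_3)},\qquad D_3=\E\log\frac{\mu(Y_3|X_1,Y_2)}{V(Y_3|X_1,Y_2)}.
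\]
We claim that if $a+b$ is below a threshold that depends only on $q$, then
\begin{equation}\label{stab}
\Psi:=(1-b)D_3+bD_2+a[I(X_1;Y_2)-I(X_1;Y_3)]\ge0 .
\end{equation}
The bracket equals $I(X_1;Y_2|Y_3)-I(X_1;Y_3|Y_2)$, so
\begin{equation}\label{psi}
\Psi=(1-a-b)D_3+bD_2+aI(X_1;Y_2|Y_3)+a\,\E\log\frac{\mu(Y_3|Y_2)}{V(Y_3|X_1,Y_2)}.
\end{equation}

Group the symbols $x_1$ into classes with equal $q(\cdot|x_1)$. By uniqueness of the maximizer, $V(\cdot|x_1)$ is constant on each class. Let $1-\eta$ be the largest $\mu$-probability of a class. In the last expectation of \eqref{psi}, replace $X_1$ by a fixed member of that class. The result is a conditional relative entropy, and by \eqref{near} the replacement changes the expectation by at most $4b\lambda\eta$. So the last term of \eqref{psi} is at least $-4ab\lambda\eta$.

For each $y_3$, positivity implies that the posteriors $q(y_2|x_1,y_3)\propto q(y_2|x_1)q(y_3|y_2)$ differ between classes. Hence, for small $a+b$, the posteriors $V(\cdot|x_1,y_3)$ of different classes are at $\mathcal L_1$-distance at least $2\nu$, where $\nu>0$ depends only on $q$. Let $f(y_3)$ be a class whose posterior is nearest to $\mu_{Y_2|Y_3=y_3}$, chosen arbitrarily if $\mu(y_3)=0$. Put $\pi=\mu\{X_1\notin f(Y_3)\}$. If $x_1\notin f(y_3)$, then $V(\cdot|x_1,y_3)$ is at distance at least $\nu$ from $\mu_{Y_2|Y_3=y_3}$. Pinsker's inequality and the triangle inequality give
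\[
D_2+I(X_1;Y_2|Y_3)\ge\nu^2\pi/4 .
\]
If $f$ is constant, then $\pi\ge\eta$. Otherwise the event $\{X_1\notin f(Y_3)\}$ has probability at least $\sigma$ under $\mu_{X_1,Y_2}V_{Y_3|X_1,Y_2}$. In that case either $\pi\ge\sigma/2$ or, by Pinsker's inequality, $D_3\ge\sigma^2/2$. In all cases,
\[
D_3+D_2+I(X_1;Y_2|Y_3)\ge c\,\eta,\qquad c=\min\{\nu^2\sigma/8,\ \sigma^2/2\}.
\]
If also $a+b\le\min\{1/2,c/(4\lambda)\}$, then \eqref{psi} gives $\Psi\ge\eta(c\min\{a,b\}-4ab\lambda)\ge0$. This proves \eqref{stab}.

\subsection{Eliminating the Auxiliary Variable}
Apply \eqref{stab} to the conditional distribution of $(X_1,Y_2,Y_3)$ given each $(x_2,u)$, and average. Expanding into entropies gives
\begin{align*}
&a[H(Y_3|X_2,U)-H(Y_2|X_2,U)]+(a+b)\Gamma+(1-a-b)H(Y_3|X,U,Y_2)\\
&\qquad\le-\E\big[(1-b)\log V(Y_3|X,Y_2)+b\log V(Y_2|X,Y_3)\big].
\end{align*}
The left side of \eqref{goal} is the left side of this inequality plus
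\[
aH(Y_2|X_2)+bH(Y_3)+(1-a-b)H(Y_2|X)+\E\log q(Y|X).
\]
Bound these three entropies by $-\E\log r(Y_2|X_2)$, $-\E\log s(Y_3)$ and $-\E\log V(Y_2|X)$ respectively. The resulting total is the expectation of the left side of \eqref{kkt}, which is at most $\Phi(a,b)$. This proves \eqref{goal} and the theorem.

\end{document}
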